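# Minimal Taylor reducts without new edge types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulatov proved that a finite idempotent algebra has a smooth reduct that preserves the absence of unary edges, and also the joint absence of unary and affine edges. We prove that a Taylor algebra has a *minimal Taylor* reduct that preserves the absence of *each* edge type. This holds separately for each characteristic of affine edges, and simultaneously in all subalgebras. In particular, every minimal bounded width algebra is minimal Taylor. We also construct a simple, two-generated, six-element minimal Taylor algebra whose edge graph is not complete. This answers questions of Brady and of Barto, Brady, Bulatov, Kozik and Zhuk.

## 1. Introduction

All algebras are finite and idempotent, and all subuniverses are nonempty. A *reduct* of $\mathbf A$ is an algebra on the same set whose operations are term operations of $\mathbf A$. An algebra is *affine* if it is term equivalent to the full idempotent reduct of a module.

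Following Bulatov [8], distinct elements $a,b$ form an *edge* if $\operatorname{Sg}(a,b)$ has a proper congruence $\theta$ of one of the following types.

- **Unary:** all operations of $\operatorname{Sg}(a,b)/\theta$ are projections.
- **Semilattice:** some term is a semilattice operation on $\{a/\theta,b/\theta\}$.
- **Majority:** some term is a majority operation on $\{a/\theta,b/\theta\}$, and none is a semilattice operation there.
- **Affine:** $\operatorname{Sg}(a,b)/\theta$ is affine.

An affine edge has *characteristic $p$* if the affine quotient can be chosen simple and of order a power of the prime $p$. An edge may have several types and characteristics.

An algebra is *smooth* if $a/\theta\cup b/\theta$ is a subuniverse whenever $\theta$ witnesses a semilattice or majority edge $ab$. It is *Taylor* exactly when it has no unary edges. It is *minimal Taylor* if it is Taylor and no reduct with a smaller clone is Taylor. It has *bounded width* exactly when it has neither unary nor affine edges [3, 8].

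### Previous results

Bulatov proved that the edge graph is connected [8, Theorem 3.5]. He used this to prove the following reduct theorem.

> **Theorem** [8, Theorem 3.12]. Every algebra $\mathbf A$ has a smooth reduct $\mathbf A'$ such that (1) if $\mathbf A$ has no unary edges, neither does $\mathbf A'$, and (2) if $\mathbf A$ has no unary or affine edges, neither does $\mathbf A'$.

Part (1) has been strengthened. Every Taylor algebra has a minimal Taylor reduct, and minimal Taylor algebras are smooth and have a much stronger structure theory [1, 7].

However, passing to a minimal Taylor reduct can create new edge types. The two-element algebra with all idempotent operations has only a semilattice edge, yet it has majority and affine reducts. Bulatov notes that it is unclear how to obtain (2) through minimal Taylor algebras [8, Remark 3.13]. Brady developed a separate theory of minimal bounded width algebras [4], and whether these are always minimal Taylor was asked in [1].

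It was also asked in [1] whether, for minimal Taylor algebras, connectivity can be improved to completeness. Equivalently, Brady asked whether there is a simple, non-affine, two-generated minimal Taylor algebra with more than two elements [5, Problem 4.2.2]. There is none with at most four elements [6].

### New results

**Theorem A.** Every Taylor algebra $\mathbf A$ has a minimal Taylor reduct $\mathbf M$ with the following property. If $ab$ is a semilattice edge, a majority edge, or an affine edge of characteristic $p$ in $\mathbf M$, then $\operatorname{Sg}_{\mathbf A}(a,b)$ contains an edge of $\mathbf A$ of the same type and, in the affine case, the same characteristic.

This implies Bulatov's reduct theorem, whose non-Taylor case is satisfied by the reduct with only projections. It replaces smoothness by Taylor minimality, and it preserves every set of omitted types and characteristics in every subalgebra.

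**Corollary B.** Every bounded width algebra has a minimal Taylor reduct of bounded width. Consequently, the algebras whose clones are minimal among bounded width clones are exactly the minimal Taylor algebras of bounded width.

**Theorem C.** There is a simple, non-affine, six-element minimal Taylor algebra generated by two elements $a,b$ that do not form an edge. Moreover, $a$ lies in no proper absorbing subuniverse.

Thus the least size of an example for Brady's problem is five or six.

By [1, Theorem 9.16], if a minimal Taylor algebra generated by distinct $a,b$ has no nontrivial affine quotient, then at least one of $a,b$ lies in a proper ternary absorbing subuniverse. Theorem C shows that "at least one" cannot be replaced by "each" for non-edges, a strengthening conjectured in [1].

### Method

We shrink the clone in small steps, each of which makes one absorption-like property invariant. We then prove a structure theorem for the resulting algebras, and a lifting lemma that carries the relevant quotients back to $\mathbf A$.

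Preparing a reduct step by step is an idea of Bulatov [8] and Brady [4]. The cyclic composition in Lemma 3.1(b) is Brady's. Proposition 5.2(i) is an analogue of [1, Theorem 9.16] that does not assume minimality. Its proof uses the binary and ternary relations from [8, Proposition 3.7].

## 2. Preliminaries

A subuniverse $D$ *absorbs* an algebra if some term of arity at least two takes values in $D$ whenever at most one argument lies outside $D$. We speak of binary or ternary absorption according to the arity. Absorption is preserved by surjective homomorphisms, preimages, restriction to subalgebras meeting $D$, and nonempty intersections [2]. In particular, distinct minimal absorbing subuniverses are disjoint.

For $Q\subseteq B\times E$ and $X\subseteq B$, let $Q(X)$ be the set of right neighbours of $X$. The *center* of $Q$ is $\{x:Q(x)=E\}$. A subdirect relation is *linked* if it is connected as a bipartite graph. If $E$ is simple, every subdirect $Q\le E^2$ is either linked or the graph of an automorphism.

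We use the following published facts.

- **(F1)** A Taylor algebra $\mathbf A$ has a cyclic term, satisfying $c(x_1,\dots,x_q)=c(x_2,\dots,x_q,x_1)$, of every prime arity $q>|A|$. An algebra with a cyclic term of arity at least two is Taylor [2].
- **(F2)** Every Taylor algebra has a minimal Taylor reduct. Minimal Taylor algebras are smooth [1].
- **(F3)** A Taylor algebra $E$ is affine if the diagonal is a class of a congruence of $E^2$ [9]. In particular, Taylor reducts of affine algebras are affine.
- **(F4)** Let $E$ be Taylor with no proper binary absorbing subuniverse. Then the center of a subdirect $Q\le E^2$, if nonempty, is a ternary absorbing subuniverse of $E$ (Zhuk [10]; see also [1]).

The subuniverses of an affine algebra are the cosets of submodules. Hence an affine algebra has no proper absorbing subuniverse. A simple affine algebra has prime power order, and its proper subuniverses are singletons.

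Call a Taylor algebra an *sa-algebra* if, for all $u\ne v$, the algebra $\operatorname{Sg}(u,v)$ has a quotient that is nontrivial and affine, or is term equivalent to a two-element semilattice. This property passes to subalgebras, finite products and Taylor reducts.

**Lemma 2.1.** The absorbing subuniverses of an sa-algebra have a common element.

*Proof.* It suffices to show that any two of them meet. Suppose $D_1,D_2$ are disjoint. Choose $u\in D_1$ and $v\in D_2$ with $F=\operatorname{Sg}(u,v)$ smallest possible, and let $\pi:F\to N$ be a quotient as in the definition.

Some $z\in N$ lies in every absorbing subuniverse of $N$. The proper subuniverse $\pi^{-1}(z)$ of $F$ therefore meets both $D_1$ and $D_2$. This contradicts minimality. ∎

## 3. Constructing the reduct

We use two kinds of *constraints* in an algebra $B$.

A **cone** is a pair $(K,U)$, where $K$ is a subuniverse and $K\subseteq U\subseteq B$.

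- A ternary term *witnesses* it if it maps every nonconstant triple from $U$ into $K$.
- An $n$-ary term $f$ *respects* it if there is a nonempty $J\subseteq\{1,\dots,n\}$ with the following property. For $\mathbf x\in U^n$, if all $x_i$ with $i\in J$ equal the same $u\notin K$, then $f(\mathbf x)=u$. Otherwise $f(\mathbf x)\in K$.

A **fork** is a pair $(C,D)$ of subuniverses. Put $U=C\cup D$.

- A ternary term *witnesses* it if, for each $X\in\{C,D\}$, it maps every triple from $U$ with at least two entries in $X$ into $X$.
- A term *respects* it if it preserves $(X\times U)\cup(U\times X)$ for each $X\in\{C,D\}$.

In both cases, the terms respecting the constraint form a clone and preserve $U$.

**Lemma 3.1.** Let $\mathbf A$ be Taylor, and fix a constraint in an algebra from $\mathsf{HS}(\mathbf A)$.

(a) If a cyclic term $c$ of arity $2r+1\ge3$ respects the constraint, then it is witnessed by
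$$t_c(x,y,z)=c(\underbrace{x,\dots,x}_{r},\underbrace{y,\dots,y}_{r},z).$$

(b) If the constraint has a witness, the terms of $\mathbf A$ respecting it form a Taylor clone.

*Proof.* (a) For a cone with $U=K$ there is nothing to prove. If $U\ne K$, the set $J$ is determined by $c$. It is invariant under cyclic shifts, so it contains every coordinate.

For a fork, take a triple with two entries in $X$. In the corresponding argument of $c$, the entries outside $X$ occupy an interval of length at most $r$. Shifting by $r$ moves this interval off itself. Apply $c$ to the tuple and its shift. The two values are equal and at least one lies in $X$, so both do.

(b) Let $\tau$ be a witness, and let $c$ be a cyclic term of odd prime arity $q$. The $q$-ary Boolean majority function is a composition of ternary majority functions [11]. Let $w$ be the same composition of $\tau$, and put
$$c'(\mathbf x)=c\bigl(w(x_1,\dots,x_q),\,w(x_2,\dots,x_q,x_1),\,\dots,\,w(x_q,x_1,\dots,x_{q-1})\bigr).$$
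This term is cyclic. It suffices to show that it respects the constraint.

For a cone, every variable occurs in $w$. Hence $w$, and therefore $c'$, maps nonconstant tuples from $U$ into $K$.

For a fork, induction on the composition shows that $w(\mathbf x)\in X$ whenever more than half of the entries of $\mathbf x\in U^q$ lie in $X$. The same then holds for $c'$. Since $q$ is odd, $c'$ preserves $U$ and respects the fork. ∎

Fix a Taylor algebra $\mathbf A=\mathbf A_0$. Suppose a constraint in a member of $\mathsf{HS}(\mathbf A_i)$ has a witness but is not respected by all terms of $\mathbf A_i$. To *impose* it, let $\mathbf A_{i+1}$ be the reduct consisting of all terms of $\mathbf A_i$ that respect it. This reduct is Taylor by Lemma 3.1(b). Only finitely many constraints can arise on quotients of subsets of $A$, and none is imposed twice.

The construction has three stages.

1. Impose cones for as long as possible. Call the result $\mathbf S_1$.
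2. Continue, imposing cones and forks for as long as possible. Call the result $\mathbf S_2$.
3. Let $\mathbf M$ be any minimal Taylor reduct of $\mathbf S_2$.

Fix a cyclic term $c$ of $\mathbf M$ of odd prime arity $q$, and put $t=t_c$. The construction and Lemma 3.1(a) give the following saturation property.

> **(Sat)** In a member of $\mathsf{HS}(\mathbf S_j)$, every cone that has a witness is respected by all terms of $\mathbf S_j$ and is witnessed by $t$. If $j=2$, the same holds for forks.

For $j\in\{1,2\}$, call a subuniverse $D$ *$j$-stable* if $t(x,y,z)\in D$ whenever at least $j$ of the three arguments lie in $D$. A 1-stable subuniverse is 2-stable and binary absorbing. Stability is preserved by surjective homomorphisms, preimages and nonempty restrictions to subalgebras.

Call an element *$j$-generic* if it lies in no proper $j$-stable subuniverse. Every 2-generic element is 1-generic.

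## 4. Lifting back to $\mathbf A$

An algebra in the variety generated by $\mathbf A$ can be viewed as an $\mathbf S_j$-algebra by forgetting operations. Prefixes indicate which operations are being used.

Call an $\mathbf S_j$-algebra *tight* if it has no proper 1-stable subuniverse and, when $j=2$, also has a 2-generic element. Quotients of tight algebras are tight.

**Lemma 4.1.** Let $E$ be a tight $\mathbf S_j$-subalgebra of a finite algebra in the variety generated by $\mathbf A$. Let $\theta$ be an $\mathbf S_j$-congruence of $E$. Then:

(a) $E$ is an $\mathbf A$-subuniverse.

(b) $\theta$ is an $\mathbf A$-congruence.

(c) Every $\mathbf S_j$-automorphism of $E/\theta$ is an $\mathbf A$-automorphism.

(d) If $E/\theta$ is affine as an $\mathbf S_j$-algebra, it is affine as an $\mathbf A$-algebra.

*Proof.* (a) We go backwards through the construction of $\mathbf S_j$. Suppose $E$ is closed under $\mathbf A_{i+1}$. List its elements as $\mathbf e=(e_1,\dots,e_n)$, with $e_1$ 2-generic if $j=2$. Define a set $H$ of $n$-ary terms of $\mathbf A_i$ according to the constraint imposed at this step.

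- For a cone $(K,U)$, take all terms mapping nonconstant tuples from $U$ into $K$.
- For a fork $(C,D)$, take all terms $h$ such that $h(\mathbf x)\in X$ whenever $\mathbf x\in U^n$ and $x_1\in X$, for each $X\in\{C,D\}$.

Every member of $H$ respects the constraint, so $H(\mathbf e)=\{h(\mathbf e):h\in H\}\subseteq E$. Since $K$, or $C$ and $D$, are $\mathbf A_i$-subuniverses, applying any operation of $\mathbf A_i$ to members of $H$ gives a member of $H$. Thus $H(\mathbf e)$ is closed under $\mathbf A_i$.

The term $t$ witnesses the imposed constraint, by Lemma 3.1(a). For a cone, $H$ contains every composition of $t$ in which all variables occur. Applying $t$ to a member of $H$ and two projections, in any order, again gives a member of $H$. Hence $H(\mathbf e)$ is 1-stable in $E$.

For a fork, $H$ contains the first projection. Applying $t$ to two members of $H$ and a projection, in any order, gives a member of $H$. Hence $H(\mathbf e)$ is 2-stable and contains $e_1$. This case occurs only if $j=2$.

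In either case tightness gives $H(\mathbf e)=E$. So $E$ is closed under $\mathbf A_i$.

(b) Let $\rho\subseteq\theta$ be minimal among the reflexive $\mathbf S_j$-subuniverses of $E^2$ that generate $\theta$ as an equivalence relation. We show that $\rho$ is tight. Then $\rho$ is $\mathbf A$-invariant by (a), and so is $\theta$.

Let $\Delta$ be the diagonal. A 2-stable subuniverse $I$ of $\rho$ that contains $\Delta$ equals $\rho$. Indeed, for $(x,y)\in\rho$, the sequence
$$x,\quad t(y,x,x),\quad t(y,y,x),\quad y$$
is a walk in $I$, so minimality applies. Since $\Delta\cong E$, it follows that $(u,u)$ is 2-generic in $\rho$ whenever $u$ is 2-generic in $E$.

Now let $I$ be 1-stable in $\rho$. Both projections of $I$ equal $E$, so the digraph $I$ has a closed walk $x_0,x_1,\dots,x_0$ of some length $\ell\ge1$. By 1-stability, $x_0,\ t(x_1,x_0,x_0),\ x_1$ is also a walk in $I$. Thus there are closed walks through $x_0$ of lengths $\ell$ and $\ell+1$, and hence of every large prime length.

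Applying a cyclic term to the arcs of such a walk gives a loop. So $I\cap\Delta$ is a 1-stable subuniverse of $\Delta$. Therefore $\Delta\subseteq I$ and $I=\rho$.

(c) The graph of the automorphism is isomorphic to $E/\theta$, so it is tight. Apply (a).

(d) The graph of $x-y+z$ is an affine $\mathbf S_j$-subalgebra of $(E/\theta)^4$. It has no proper absorbing subuniverse, so it is tight. By (a), all operations of $\mathbf A$ commute with the term operation $x-y+z$ on $E/\theta$. Hence this $\mathbf A$-algebra is affine. ∎

## 5. Two-generated algebras after saturation

In this section, terms, subuniverses and congruences refer to $\mathbf S_j$, for a fixed $j\in\{1,2\}$. For $E=\operatorname{Sg}(a,b)$, put
$$\begin{aligned}
R&=\operatorname{Sg}\{(a,b),(b,a)\},\\
P&=\operatorname{Sg}\{(a,a),(a,b),(b,a)\},\\
T&=\operatorname{Sg}\{(a,a,b),(a,b,a),(b,a,a)\},\\
T_x&=\{(y,z):(x,y,z)\in T\}.
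\end{aligned}$$
These relations are invariant under permutations of coordinates. Each binary projection of $T$ is $P$, and $R\subseteq T_a$. The center of $P$ contains $a$. Also, $P=E^2$ if and only if $(b,b)\in P$.

Say that a subuniverse $K$ *captures* $x$ if some binary term $g$ satisfies $g(x,k),g(k,x)\in K$ for all $k\in K$. Then $g(g(x_1,x_2),x_3)$ witnesses the cone $(K,K\cup\{x\})$. Within $\mathsf{HS}(\mathbf S_j)$, (Sat) therefore applies to this cone.

**Lemma 5.1.** Let $E=\operatorname{Sg}(a,b)\in\mathsf{HS}(\mathbf S_j)$, where $a\ne b$ are both 1-generic.

(a) If $K$ captures $a$ and $b$, and $R\cap K^2\ne\varnothing$, then $K=E$.

(b) $E$ has no proper binary absorbing subuniverse.

*Proof.* (a) Choose a term $r$ with $r(a,b),r(b,a)\in K$, and put
$$g(x,y)=t\bigl(r(x,y),r(y,x),r(y,x)\bigr).$$
Let $x\in\{a,b\}$ and $k\in K$. Since $r$ respects the cone $(K,K\cup\{x\})$, both $r(x,k)$ and $r(k,x)$ lie in $K\cup\{x\}$, and at least one lies in $K$. Hence $g(x,k),g(k,x)\in K$. Also $g(a,b),g(b,a)\in K$.

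Thus $g(g(x,y),z)$ witnesses the cone $(K,K\cup\{a,b\})$. By (Sat), $E=K\cup\{a,b\}$, and both $K\cup\{a\}$ and $K\cup\{b\}$ are 1-stable subuniverses. Both must equal $E$, so $K=E$.

(b) Suppose $K$ absorbs $E$ with a binary term $g$. Then $K$ captures every element. Choose $r$ with $r(a,b)\in K$. The term $g(r(x,y),r(y,x))$ shows that $R$ meets $K^2$. Apply (a). ∎

Call a pair of distinct elements $a,b$ *good* if $\operatorname{Sg}(a,b)$ has a nontrivial affine quotient, or a proper $j$-stable subuniverse containing $a$ or $b$.

**Proposition 5.2.** Let $\mathbf B$ be a subalgebra of $\mathbf S_j$.

(i) If $j=2$, every pair of distinct elements of $\mathbf B$ is good.

(ii) Suppose $j=1$ and some pair of distinct elements of $\mathbf B$ is not good. Then some tight $E\in\mathsf{HS}(\mathbf B)$ has distinct generators $a,b$, an automorphism swapping them, and a term acting as a majority operation on $\{a,b\}$.

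*Proof.* Suppose some pair is not good. Choose a smallest $E\in\mathsf{HS}(\mathbf B)$ generated by a pair $a,b$ that is not good. Then $a$ and $b$ are $j$-generic. Goodness pulls back from nontrivial quotients, so $E$ is simple. It is not affine, and by Lemma 5.1 it has no proper binary absorbing subuniverse.

Call an algebra *small* if it is a subalgebra of a finite product of proper subalgebras of $E$. Every pair of distinct elements of a small algebra is good: project to a coordinate where they differ, and use the minimality of $E$.

**Claim 1.** If $F$ is small and $Q\le F\times E$ projects onto $E$, then $Q$ has a nonempty center.

Replace $F$ by a minimal subuniverse with $Q(F)=E$, and restrict $Q$ accordingly. Choose $(u,a),(v,b)\in Q$. Then $F=\operatorname{Sg}(u,v)$ and $Q$ is subdirect. If $u=v$, we are done. Suppose $u\ne v$.

If a proper $j$-stable subuniverse $D$ of $F$ contains $u$ or $v$, then $Q(D)$ is $j$-stable and contains $a$ or $b$. So $Q(D)=E$, contradicting minimality.

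Hence there is a homomorphism $\pi$ from $F$ onto a nontrivial simple affine algebra $N$. For $e\in E$, the subuniverse $N_e=\pi(Q^{-1}(e))$ is a singleton or all of $N$. These sets cannot all be singletons, since $E$ has no nontrivial affine quotient. Thus $L=\{e:N_e=N\}$ is a subuniverse.

On $N$, the cyclic term $c$ has the form $\alpha(x_1+\dots+x_q)$ with $q\alpha=1$. It is therefore bijective in each argument. Since
$$N_{c(e_1,\dots,e_q)}\supseteq c(N_{e_1},\dots,N_{e_q}),$$
the subuniverse $L$ absorbs $E$ with $c(x,y,\dots,y)$. So $L=E$. Every class of $\ker\pi$ now has $Q$-image $E$, again contradicting minimality. This proves Claim 1.

**Claim 2.** Every symmetric linked $Q\le E^2$ has a nonempty, ternary absorbing center.

The subuniverses $\{a\},Q(a),Q(Q(a)),\dots$ eventually reach $E$. Hence $Q(F)=E$ for some proper subuniverse $F$. Apply Claim 1 and (F4).

**Claim 3.** If $R$ is the graph of an automorphism and $P=E^2$, then $T_a$ is linked.

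Every $T_x$ is subdirect. Let $\lambda_x$ be the congruence of $E$ relating left vertices connected in the bipartite graph $T_x$. The relation $\{(x,y,z):(y,z)\in\lambda_x\}$ is a subuniverse of $E^3$, since it is defined from $T$ by the existence of a walk of length $2|E|$.

Let $L=\{x:\lambda_x=E^2\}$. This set is closed under all operations. If $x_1\in L$, then $\lambda_{c(x_1,\dots,x_q)}$ contains every pair
$$\bigl(c(y,y_2,\dots,y_q),\,c(z,y_2,\dots,y_q)\bigr).$$
Being cyclic and idempotent, $c$ depends on its first variable. So this congruence is not equality, and simplicity gives $c(x_1,\dots,x_q)\in L$. If $L$ is nonempty, it is therefore binary absorbing. Then $L=E$, as required.

If $L$ is empty, every $T_x$ is the graph of a bijection. By symmetry, $T$ is then the graph of a homomorphism $E^2\to E$, and $T_a=R$ is a class of its kernel. Applying the automorphism in one coordinate makes the diagonal a congruence class. By (F3), $E$ is affine, a contradiction. This proves Claim 3.

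### The case $j=2$

By (Sat) applied to the fork $(D,E)$, every ternary absorbing subuniverse $D$ of $E$ is 2-stable. By (F4), the center of $P$ is such a subuniverse. It contains $a$, so $P=E^2$. Symmetrically, $(b,b),(a,b),(b,a)$ generate $E^2$.

If $R$ is linked, put $Q=R$. Otherwise $R$ is the graph of an automorphism $\sigma$ swapping $a,b$, and we put $Q=T_a$. In both cases $Q$ is symmetric and linked, and contains $(a,b)$. Its center $K$ is nonempty and 2-stable.

We show that $K=E$. Suppose not. Then $a,b\notin K$, so $Q(a)$ is a proper subuniverse containing $K\cup\{b\}$.

For $k,k'\in K$, the algebra $F=\operatorname{Sg}\{(b,k),(k',b)\}$ is therefore small. The subuniverse
$$\{(e,e'):(x,e),(y,e')\in Q\text{ for some }(x,y)\in F\}$$
contains $\{a\}\times E$ and $E\times\{a\}$. It thus contains $P=E^2$. Consequently,
$$\{((x,y),e)\in F\times E:(x,e),(y,e)\in Q\}$$
projects onto $E$. Claim 1 gives $F\cap K^2\ne\varnothing$. In other words, one binary term maps both $(b,k')$ and $(k,b)$ into $K$.

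It follows that any two pairs in $I=(\{b\}\times K)\cup(K\times\{b\})$ are mapped into $K$ by a common binary term. For two pairs with the same orientation, a projection suffices.

The same holds for every subset of $I$, by induction on its size. Given a subset with at least three members, omit three different members in turn to obtain terms $g_1,g_2,g_3$. Then $t(g_1,g_2,g_3)$ works for the whole subset. Hence $K$ captures $b$. Symmetrically, it captures $a$.

If $Q=R$, then $K^2\subseteq R$, contradicting Lemma 5.1(a).

Otherwise, $\sigma K$ is also 2-stable and captures $a,b$. The term $t$ witnesses the fork $(K,\sigma K)$, so $K^*=K\cup\sigma K$ is a subuniverse. By (Sat), all these captures are realized by $t(x,y,y)$, so $K^*$ captures $a,b$. For $k\in K$ we have $(k,\sigma k)\in R\cap(K^*)^2$. Lemma 5.1(a) gives $K^*=E$, although $a,b\notin K^*$.

We have proved that $Q=E^2$. If $Q=R$, both semilattice operations on $\{a,b\}$ are induced by terms, and so is the majority operation. If $Q=T_a$, then $(a,a,a)\in T$. The term producing this triple is a majority operation on $\{a,b\}$, because it commutes with $\sigma$.

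In either case the fork $(\{a\},\{b\})$ has a witness. By (Sat), $E=\{a,b\}$ and $\{a\}$ is 2-stable. This contradiction proves (i).

### The case $j=1$

Suppose $\operatorname{Sg}(u,v)\in\mathsf{HS}(\mathbf S_1)$ has a proper 1-stable subuniverse $I$ containing $u$. Then $I$ captures $v$. By (Sat), $\operatorname{Sg}(u,v)=I\cup\{v\}$, and collapsing $I$ gives a two-element semilattice. Therefore:

$$\text{A member of }\mathsf{HS}(\mathbf S_1)\text{ in which all pairs are good is an sa-algebra.}\tag{$*$}$$

In particular, Lemma 2.1 applies to all small algebras. Note also that $E$ is tight and no generating pair of $E$ is good. We are thus free to change the generating pair.

**Claim 4.** Let $K$ absorb $E$. Let $I\subseteq E^2$ consist of pairs that have an entry in $K$ and generate proper subalgebras. Then one binary term maps all of $I$ into $K$.

The restrictions of binary terms to $I$ form a small subalgebra of $\prod_{(x,y)\in I}\operatorname{Sg}(x,y)$. For each coordinate, the members whose value at that coordinate lies in $K$ form an absorbing subuniverse. It is nonempty because it contains a projection. Lemma 2.1 proves the claim.

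**Claim 5.** Every generating pair $a,b$ of $E$ is swapped by an automorphism.

Otherwise $R$ is linked. Let $K$ be its center, which is absorbing by Claim 2. If $b\in K$, then $(b,b)\in R$, and Lemma 5.1(a) applied to $\{b\}$ gives a contradiction. Similarly, $a\notin K$.

Thus $R(a)\supseteq K\cup\{b\}$ and $R(b)\supseteq K\cup\{a\}$ are proper subuniverses. By Claim 4, $K$ captures $a$ and $b$. Since $K^2\subseteq R$, this contradicts Lemma 5.1(a). Claim 5 follows.

Now let $K$ be a minimal absorbing subuniverse of $E$. Some generating pair has an entry in $K$. This is clear if $K=E$. If $K\ne E$ and there were no such pair, Claim 4 would make $K$ binary absorbing.

Choose generators $a,b$ with $a\in K$, and an automorphism $\sigma$ swapping them. It remains to show that $(a,a,a)\in T$.

*First, $T_a$ is linked.* By Claim 3 we may assume $P\ne E^2$. The center $C$ of $P$ is then proper and ternary absorbing. It contains $a$, so it contains $K$.

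Applying the ternary absorbing term to the generators of $T$ shows that $T'=T\cap C^3$ is nonempty. It is small and absorbs $T$. Each projection of $T'$ absorbs $E$, and hence meets $K$ by Lemma 2.1 in the small algebra $C$. The three sets $\{\mathbf x\in T':x_i\in K\}$ are therefore absorbing subuniverses of $T'$. Lemma 2.1 gives $T\cap K^3\ne\varnothing$.

The first projection of $T\cap K^3$ absorbs $E$, so it equals $K$. Hence $T_a$ meets $K^2$. On the other hand, $b\notin K$, so the minimal absorbing subuniverses $K$ and $\sigma K$ are disjoint. Thus $R$ misses $K^2$. It follows that $T_a$ properly contains the automorphism graph $R$, so $T_a$ is linked.

*Second, $(a,a)\in T_a$.* By Claim 2, the center of $T_a$ contains a minimal absorbing subuniverse $K'$ of $E$.

If $K'=\sigma K$, then $(b,b)\in T_a\subseteq P$. Hence $P=E^2$, and
$$T_a\supseteq\operatorname{Sg}\{(b,b),(b,a),(a,b)\}=(\sigma\times\sigma)(P)=E^2.$$

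If $K'\ne\sigma K$, take $k\in K'$. The algebra $\operatorname{Sg}(k,b)$ has two disjoint absorbing subuniverses. It is therefore not small, so it equals $E$. Since $(a,k),(a,b)\in T_a$, we get $(a,a)\in T_a$.

Thus $(a,a,a)\in T$. Together with $\sigma$, this gives a majority term on $\{a,b\}$ and proves (ii). ∎

## 6. Proof of Theorem A and Corollary B

Let $\mathbf M$ be the reduct from Section 3. Let $ab$ be an edge of $\mathbf M$, and put $B=\operatorname{Sg}_{\mathbf A}(a,b)$.

**Affine edges.** Suppose $\pi$ maps $\operatorname{Sg}_{\mathbf M}(a,b)$ onto a nontrivial simple affine algebra $N$ of characteristic $p$. Choose $u,v$ with $\pi(u)\ne\pi(v)$ and with $F=\operatorname{Sg}_{\mathbf M}(u,v)$ smallest possible. Then $\pi(F)=N$, and $\pi$ is constant on every proper $\mathbf M$-subuniverse of $F$.

Put $E=\operatorname{Sg}_{\mathbf S_2}(u,v)$. Suppose a 2-stable subuniverse $D$ of $E$ contains $u$ or $v$. Since $t$ is a term of $\mathbf M$, the set $D\cap F$ absorbs $F$. It therefore maps onto $N$. Hence $F\subseteq D$ and $D=E$.

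So $u,v$ are 2-generic, and $E$ is tight by Lemma 5.1(b). By Proposition 5.2(i), $E$ has a nontrivial simple affine quotient $E/\eta$. By Lemma 4.1, $E=\operatorname{Sg}_{\mathbf A}(u,v)$ and $E/\eta$ is a simple affine $\mathbf A$-algebra. Thus $uv$ is an affine edge of $\mathbf A$ inside $B$.

The classes of $\eta|_F$ are proper $\mathbf M$-subuniverses, so $\pi$ is constant on each. Hence $N$ is a quotient of a subalgebra of the $\mathbf M$-reduct of $E/\eta$. That reduct is affine by (F3), so $|N|$ divides $|E/\eta|$. The edge $uv$ therefore has characteristic $p$.

**Majority edges.** Since $\mathbf M$ is smooth, $\operatorname{Sg}_{\mathbf M}(a,b)$ is the union of the two witnessing classes. These are disjoint absorbing subuniverses. By Lemma 2.1, the $\mathbf M$-reduct of $B$ is not an sa-algebra, and so neither is its $\mathbf S_1$-reduct.

By $(*)$ and Proposition 5.2(ii), the $\mathbf S_1$-reduct of $B$ has a tight subquotient $E=\operatorname{Sg}(u,v)$, with an automorphism $\sigma$ swapping $u,v$ and a majority term on $\{u,v\}$.

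Choose a minimal $\mathbf S_1$-subalgebra $F$ of $B$ admitting a surjective homomorphism $\pi:F\to E$. Every 1-stable subuniverse of $F$ maps onto $E$, so $F$ is tight. By Lemma 4.1, $F$ is an $\mathbf A$-subalgebra, $\ker\pi$ is an $\mathbf A$-congruence, and $\sigma$ is an $\mathbf A$-automorphism.

Choose preimages $u',v'$ of $u,v$. They generate $F$, by minimality. The automorphism $\sigma$ prevents any term of $\mathbf A$ from being a semilattice operation on $\{u,v\}$. Hence $u'v'$ is a majority edge of $\mathbf A$ inside $B$.

**Semilattice edges.** This is Bulatov's thinning argument. Let $\theta$ witness the edge, with $Y=b/\theta$ the absorbing class. Choose $d\in Y$ with $\operatorname{Sg}_{\mathbf M}(a,d)$ minimal. Then $d\in\operatorname{Sg}_{\mathbf M}(a,d')$ for every $d'\in Y\cap\operatorname{Sg}_{\mathbf M}(a,d)$.

The relation $\operatorname{Sg}_{\mathbf M}\{(a,d),(d,a)\}$ contains some $(d_1,d_2)\in Y^2$. Together with $(a,d)$, this generates a pair $(d,d_3)$ with $d_3\in Y$. Together with $(d,a)$, that pair generates $(d,d)$. So some term is a semilattice operation on $\{a,d\}$, and $ad$ is a semilattice edge of $\mathbf A$ inside $B$.

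This proves Theorem A. ∎

For Corollary B, suppose $\mathbf A$ has bounded width. By Theorem A, $\mathbf M$ has no affine edges, so it has bounded width. If the clone of $\mathbf A$ is minimal among bounded width clones, it must equal the clone of $\mathbf M$. The converse holds because bounded width algebras are Taylor. ∎

## 7. Proof of Theorem C

On $A=\{0,1,2,3,4,5\}$, define an idempotent ternary operation $m$, invariant under all permutations of its arguments, as follows. For $x\ne y$,
$$m(x,x,y)=\begin{cases}
x+1&\text{if }y=x+1\text{ or }(x,y)\in\{(0,5),(1,4),(2,0),(4,0),(4,1)\},\\
x&\text{otherwise.}
\end{cases}$$
Here addition is ordinary integer addition. On triples of distinct elements, put
$$m(0,1,5)=1,\qquad m(0,2,3)=3,\qquad m(1,2,4)=m(1,2,5)=2,$$
and let all remaining values be $5$.

The algebra $(A;m)$ is Taylor because $m$ is cyclic. The following properties are read directly from the definition.

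1. Each $\{i,i+1\}$ is a semilattice subalgebra with absorbing element $i+1$.
2. The pairs $03,13,15,24,25,35$ are two-element majority subalgebras.
3. The sets $\{0,1,5\}$ and $\{2,3,0\}$ are subalgebras. Each embeds in $(\{0,1\};x\vee y\vee z)\times(\{0,1\};\mathrm{maj})$, by sending its elements, in the listed order, to $(0,0),(1,0),(1,1)$.
4. The set $\{1,2,4,5\}$ is a subalgebra with automorphism $(1\ 4)(2\ 5)$.

Let $\mathbf M$ be any minimal Taylor reduct of $(A;m)$. Let $c$ be a cyclic term of $\mathbf M$ of odd prime arity, and put $t=t_c$. By Lemma 3.1(a), $t$ acts as the join on a two-element semilattice and as the majority on a two-element majority algebra. So $t$ agrees with $m$ on all the sets in items 1–3.

### An invariant relation

Put $D=\{4,5\}$ and $L=\{0,1,5\}$. The operation $m$ takes values in $D$ whenever two arguments lie in $D$. It preserves $L$. It takes the value $4$ only if no argument lies in $L$.

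Let $W\subseteq A^3$ consist of the triples satisfying both of these conditions:

- At least two entries lie in $D$.
- Whenever two entries equal $4$, the remaining entry lies in $L$.

We check that $m$ preserves $W$. The first condition says that, of any two coordinates, at least one lies in $D$. The pigeonhole principle shows that $m$ preserves it.

For the second condition, suppose applying $m$ to three members of $W$ gives $(4,4,z)$. Each of these members has the form $(x,y,z')$ with $x,y\notin L$. If $x=y=4$, then $z'\in L$. Otherwise one of $x,y$ lies in $\{2,3\}$, the other equals $4$, and $z'\in D$. The second condition excludes $z'=4$, so $z'=5\in L$. Thus all three last entries lie in $L$, and so does $z$.

For $x\in\{0,1\}$,
$$W\cap\{x,4\}^3=\{(x,4,4),(4,x,4),(4,4,x)\}.$$
This is the one-in-three relation, whose only polymorphisms are projections. Hence neither $\{0,4\}$ nor $\{1,4\}$ is a subuniverse of $\mathbf M$.

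### The elements 0 and 4 generate $\mathbf M$

Some binary term $g$ of $\mathbf M$ has $z=g(0,4)\notin\{0,4\}$. Applying $g$ to $(0,4,4)$ and $(4,0,4)$ gives $(z,g(4,0),4)\in W$. If $z\in\{2,3\}$, this forces $g(4,0)=5$. So $\operatorname{Sg}_{\mathbf M}(0,4)$ contains $1$ or $5$. Since $t(0,0,5)=1$, it contains $1$.

The set $\operatorname{Sg}_{\mathbf M}(1,4)$ is larger than $\{1,4\}$ and is invariant under the automorphism in item 4. It therefore equals $\{1,2,4,5\}$. Finally, $t(2,2,0)=3$. Hence $\operatorname{Sg}_{\mathbf M}(0,4)=A$.

### Simplicity

Let $X$ be a congruence class with at least two elements, and put $s(x,y)=t(x,x,y)$. We use the following rule.

> If $x,y\in X$, $|z-x|=1$, and $\{y,z\}$ is a pair from item 2, then $z\in X$.

For $z=x+1$, compare $s(x,z)=z$ with $s(y,z)=y$. For $z=x-1$, compare $s(z,x)=x$ with $s(z,y)=z$.

Write $xy\Rightarrow uv$ if $x,y\in X$ implies $u,v\in X$. The rule gives
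$$45\Rightarrow35\Rightarrow23\Rightarrow12,\qquad 34\Rightarrow23,\qquad 24\Rightarrow25\Rightarrow12,$$
$$15\Rightarrow12,\qquad 03\Rightarrow01,\qquad 13\Rightarrow01.$$
Since $s(0,2)=0$ and $s(1,2)=2$, we also have $01\Rightarrow12$. Since $X$ is a subuniverse, we have $05\Rightarrow01$, $02\Rightarrow23$, $14\Rightarrow12$ and $04\Rightarrow12$.

This covers all fifteen pairs, so $1,2\in X$. The rule now gives $3\in X$, and then $0,4\in X$. Thus $X=A$, and $\mathbf M$ is simple.

### Conclusion

The algebra $\mathbf M$ is not affine, since it has a two-element semilattice subalgebra. It is simple and smooth, it is generated by $0,4$, and $\{0,4\}$ is not a subuniverse. Therefore $04$ is not an edge of any type.

Finally, $\{i\}$ does not absorb the semilattice $\{i,i+1\}$. So an absorbing subuniverse containing $i$ also contains $i+1$, and the only absorbing subuniverse containing $0$ is $A$. ∎
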